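\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\IP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\rH}{\mathrm H}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\Og}{\Omega}
\newcommand{\ox}{\otimes}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsct}[theorem]{}

\begin{document}
\title{The Poincar\'e problem in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\subset\IP^n$ be an irreducible variety, invariant under a vector field of degree $d$ whose singular points on $Y$ are nonresonant. If $2\dim Y>n$, we prove that $Y$ is smooth and is a component of an intersection of hypersurfaces of degree at most $C_n(d+n)$. The resulting bound on $\deg Y$ has the optimal order in $d$. It persists for $2\dim Y=n$ if $Y$ has isolated singularities. No complete intersection or Cohen--Macaulay hypothesis is needed, and the theorem extends to foliations of every rank. In high codimension we show that there is no bound at all, whatever the dimension of $Y$. In particular, the theorems of Cerveau--Lins Neto and Carnicer fail for smooth curves in $\IP^3$.
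\end{abstract}
\maketitle

\section{Introduction}

Poincar\'e \cite{P} observed that, to recognize whether a plane differential equation is algebraically integrable, it would be enough to bound the degree of its algebraic solutions. In general, the degree $d$ of the equation provides no such bound. However, Cerveau and Lins Neto \cite{CL} obtained the bound $d+2$ for nodal curves. Carnicer \cite{C} then obtained it with no hypothesis on the curve, assuming only that the singular points of the equation on it are nondicritical.

These theorems have been extended to $\IP^n$ many times. Soares treated smooth hypersurfaces \cite{S1} and smooth complete intersections \cite{S2}. Brunella and Mendes \cite{BM} treated hypersurfaces with normal crossings. Esteves \cite{E}, and then Esteves and Kleiman \cite{EK}, bounded the Castelnuovo--Mumford regularity of mildly singular solutions of vector fields and Pfaff fields. In each of these results, the invariant variety $Y$ is arithmetically Cohen--Macaulay. Beyond codimension 1, that is a strong global condition on the unknown $Y$, and it cannot be read off the equation.

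Here we ask whether a local condition on the equation suffices, as it does in the plane. We impose the generic one: at each singular point on $Y$, the eigenvalues are linearly independent over $\Q$. Such a point is called \emph{nonresonant}. Let $Y$ be irreducible, of dimension $b$ and codimension $c$. The answer turns out to depend on how $c$ compares with $b$.

If $c<b$, the answer is yes. Our Thm.~4.5 says that $Y$ is then smooth, and is a component of an intersection of hypersurfaces of degree at most $C_n(d+n)$, where $C_n$ is explicit. Hence
$$\deg Y\le\bigl(C_n(d+n)\bigr)^c.$$
The same bounds hold for $c=b$ if $Y$ has isolated singularities, as every plane curve does. The exponent $c$ is optimal; see Rem.~5.6. The theorem also applies to foliations of higher rank.

If $c$ is large, the answer is no. For every $b\ge1$ and every large $n$, Thm.~5.5 produces vector fields of degree 5 on $\IP^n$ with smooth connected invariant $b$-folds of unbounded degree, all the singular points on them being nonresonant. For $b=1$, every $n\ge3$ will do. So the question is settled for curves: there is a bound if and only if $n=2$. The examples also show that the Cohen--Macaulay hypothesis of \cite{E} and \cite{EK} cannot be traded for nonresonance, even when $Y$ is smooth.

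The proof of the bound runs as follows. The Fulton--Hansen theorem shows that every invariant variety properly containing $Y$ is smooth along $Y$; see Prop.~4.4. The vector field prevents $K_Y-(d-1)H$ from being big, where $H$ is the hyperplane class. If $c\le b-2$, then Barth's theorem and the self-intersection formula finish the proof quickly; see Prop.~3.4. That step is in the spirit of Schneider \cite{Sch} and of Corr\^ea and Jardim \cite{CJ}.

The real difficulty lies in the cases $c=b-1$ and $c=b$, where the Picard number of $Y$ is not under control. Assuming $\deg Y$ is large, we find an invariant variety $W$ inside which $Y$ has the size of a complete intersection of hypersurfaces of a single large degree; see Prop.~2.3. The interpolation estimates used there go back to Chardin and Philippon \cite{CP}. We then compute the top Chern class of the normal bundle of $Y$ in $W$, by carrying Hartshorne's proof \cite{H} of Barth's theorem over to intersection cohomology; see Prop.~2.4. This class forces $K_Y-(d-1)H$ to be big, a contradiction. The argument works for arbitrary Pfaff fields; see Thm.~3.5.

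The counterexamples start from polynomial solutions of the hypergeometric equation. These are a known source of plane invariant curves of large degree, necessarily passing through dicritical points; see \cite{CLP}. Our task is to place them in a projective space without creating such points, and then to raise their dimension while keeping the singular points isolated.

Some questions remain open. For $b\ge2$, we do not determine the first codimension at which the bound fails. For $c=b$, we do not treat $Y$ with nonisolated singularities. Finally, algebraic integrability, recently shown to be decidable on surfaces by Huang, Liu and Zhang \cite{HLZ}, concerns resonant fields, and our results do not decide it in higher dimension.

We work over $\C$, with $n\ge2$. Varieties are reduced and irreducible.

\section{Intermediate varieties}

\begin{subsct}\emph{Notation.}
Let $Y\subsetneq\IP^n$ be a variety, $c$ its codimension, and $h_Y$ its Hilbert function. Let $\delta(Y)$ be the least $t$ such that $Y$ is an irreducible component of the zero set of a family of forms of degree at most $t$. By B\'ezout's theorem,
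$$\deg Y\le\delta(Y)^c.\eqno(2.1.1)$$
Define constants, depending only on $n$, by
$$\varepsilon:=\frac1{4^n(n+1)!},\qquad a:=\frac{\varepsilon}{4n^3(3n^2)^n},\qquad
\theta_0:=1,\qquad\theta_j:=a\theta_{j-1}^n,\qquad C_n:=\frac1{\theta_n}.$$
\end{subsct}

\begin{lemma}
Let $W\subsetneq\IP^n$ be a variety of dimension $w$ and codimension $q$. Assume $\delta(W)\le e$.
\par\smallskip
{\rm(1)}\enspace There are $q$ forms of degree $qe$ that vanish on $W$ and generate its ideal at its generic point.\par
{\rm(2)}\enspace For $t\ge qe$, we have $h_W(t)\ge\deg W\cdot\binom{t-qe+w}{w}$.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be an ideal sheaf such that $\mathfrak a(e)$ is globally generated and $W$ is a component of its zero set. Nadel's vanishing theorem, \cite{L}, Sec.~9.4, says that the multiplier ideals of $\mathfrak a$ satisfy
$$\rH^i(\cJ(\mathfrak a^\lambda)(t))=0\quad\text{for $i>0$ and $t+n+1>\lambda e$}.$$
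Let $\lambda$ be the log canonical threshold of $\mathfrak a$ at the generic point of $W$. Then $\lambda\le q$. So $\cJ(\mathfrak a^\lambda)$ is $qe$-regular, and is therefore generated by forms of degree $qe$. At the generic point of $W$, this ideal is proper and radical, and has no zeros off $W$. So there it is the ideal of $W$. Thus (1) holds.

Let $z_0,\dots,z_w$ be general linear forms, and $\Lambda\cong\IP^q$ the space where $z_1,\dots,z_w$ vanish. Then $\Lambda$ meets $W$ transversally in $s:=\deg W$ points. Set $\mathfrak b:=\mathfrak a\cO_\Lambda$. The $s$ points are isolated zeros of $\mathfrak b$, hence of $\cJ(\mathfrak b^q)$. Nadel's theorem on $\Lambda$ gives $\rH^1(\cJ(\mathfrak b^q)(qe))=0$. So there are forms $g_1,\dots,g_s$ of degree $qe$ whose restrictions to $W\cap\Lambda$ are linearly independent.

The $g_i$ remain independent on the nearby fibers of the projection $W\to\IP^w$ given by the $z_j$. Hence, in the homogeneous coordinate ring of $W$, they are linearly independent over $\C[z_0,\dots,z_w]$. Thus (2) holds.
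\end{proof}

\begin{proposition}
Let $Y\subsetneq\IP^n$ be a variety of dimension $b\ge1$. Set $\delta:=\delta(Y)$, and assume $\delta\ge C_n$. Then there are a variety $W\supset Y$ of dimension $b+r$ with $r\ge1$, a number $\theta$ with $\theta_{n-1}\le\theta\le1$, and an integer $e$ with $0\le e<a\theta^n\delta$, such that the following statements hold:
\par\smallskip
{\rm(1)}\enspace Either $W=\IP^n$ or $\delta(W)\le e$.\par
{\rm(2)}\enspace Every form of degree less than $\theta\delta$ that vanishes on $Y$ vanishes on $W$.\par
{\rm(3)}\enspace We have $\deg Y\ge\varepsilon(\theta\delta)^r\deg W$.
\end{proposition}

\begin{proof}
Set $c:=n-b$. Let $Z_t$ be the zero set of all the forms of degree at most $t$ that vanish on $Y$. For $0\le i\le c$, let $\delta_i$ be the least $t\ge0$ such that every component of $Z_t$ containing $Y$ has codimension at least $i$. Then
$$0=\delta_0<\delta_1\le\dots\le\delta_c=\delta.$$
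Let $r\ge1$ be least such that $\delta_{c-r}<\theta_r\delta$; the value $r=c$ qualifies. Set $\theta:=\theta_{r-1}$ and $e:=\delta_{c-r}$. Then $e<a\theta^n\delta$ and $\delta_{c-r+1}\ge\theta\delta$.

Set $t:=\delta_{c-r+1}-1$, so that $t\ge e$. Some component $W$ of $Z_t$ contains $Y$ and has codimension at most $c-r$. But $Z_t\subseteq Z_e$, and every component of $Z_e$ containing $Y$ has codimension at least $c-r$. So $W$ is a component of $Z_e$, and has codimension $c-r$. Thus (1) holds. Since $W\subseteq Z_t$, Statement (2) holds too, and $h_W(t)=h_Y(t)$.

Now, $\theta\delta\ge1/a$. So $t\ge\theta\delta/2$ and $ne\le t/2$. Hence Lemma 2.2 yields
$$h_W(t)\ge\deg W\cdot t^{b+r}/(2^nn!),$$
and this inequality is obvious if $W=\IP^n$. On the other hand, the forms of degree $t$ embed $Y$ as a nondegenerate variety of degree $t^b\deg Y$. The degree of such a variety exceeds its codimension. So
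$$h_Y(t)\le t^b\deg Y+b\le nt^b\deg Y.$$
Comparing the two estimates, we obtain (3).
\end{proof}

\begin{proposition}
Let $Y\subset W\subseteq\IP^n$ be varieties of dimensions $b$ and $b+r$. Assume that $2b\ge n$, that $Y$ is smooth, and that $W$ is smooth along $Y$. Let $H$ be the hyperplane class. Then
$$c_r(N_{Y/W})=\frac{\deg Y}{\deg W}\,H^r\quad\text{in }\rH^{2r}(Y,\Q).$$
\end{proposition}

\begin{proof}
Set $c:=n-b$ and $q:=c-r$ and $s:=\deg W$. Let $U$ be the smooth locus of $W$. Since $Y\subset U$, we have the class
$$y\in\rH^{2r}_Y(U)=\rH^{2r}_Y(W)$$
of $Y$ in rational cohomology with supports.

By the excess intersection formula, the class of $Y$ in $\rH^{2c}_Y(\IP^n)$ restricts to $c_q(N_{U/\IP^n})\,y$. By the self-intersection formula for $U$ in $\IP^n-(W-U)$, we have $c_q(N_{U/\IP^n})=sH^q$. Forgetting the supports, we get
$$H^q(sy-\deg Y\cdot H^r)=0\quad\text{in }\rH^{2c}(W).\eqno(2.4.1)$$

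Map this relation to the intersection cohomology of $W$. The hard Lefschetz theorem \cite{BBD} says that, for $i\le\dim W$, multiplication by $H^{\dim W-i}$ is injective on $\IH^i(W)$. Take $i:=2r$. Since $c\le b$, we have $0\le q\le b-r=\dim W-i$. So (2.4.1) implies $sy=\deg Y\cdot H^r$ in $\IH^{2r}(W)$. Restrict this equation to $U$, where intersection cohomology is ordinary cohomology, and then to $Y$. As $y|Y=c_r(N_{Y/W})$, the assertion follows.
\end{proof}

\section{Pfaff fields}

\begin{subsct}\emph{Fields and invariant varieties.}
We use the language of \cite{EK}, Subsec.~3.1. A \emph{Pfaff field of rank} $k$ on $\IP^n$, where $0<k<n$, is a nonzero map $\eta\colon\Og^k_{\IP^n}\to\cO(l)$. Its \emph{degree} is $d:=l+k$, which is nonnegative. Its \emph{singular locus} $S$ is the set where $\eta$ vanishes. A variety $Z$ is \emph{invariant} if $\eta|Z$ factors through $\Og^k_Z$. A field of rank 1 is a section of $T_{\IP^n}(d-1)$, and is called a \emph{vector field}.

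Invariance can be tested on equations. Let $\iota$ denote contraction with the Euler field. Given a form $f$ and a set $I$ of $k$ indices, put
$$\eta_I(f):=\eta\bigl(\iota(df\wedge dx_I)\bigr).$$
It is a form of degree $\deg f+d$. If $f$ vanishes on $Z$, then $\iota(df\wedge dx_I)$ restricts on $Z$ to $-df\wedge\iota(dx_I)$. Moreover, the $\iota(dx_I)$ generate $\Og^{k-1}_{\IP^n}(k)$.

Hence, if $Z$ is invariant and $f$ vanishes on $Z$, then so do all the $\eta_I(f)$. Conversely, suppose the $\eta_I(f)$ vanish on $Z$ for a family of forms $f$ that generate the ideal of $Z$ at its generic point. Then $Z$ is invariant, because $\cO_Z(l)$ is torsion free.
\end{subsct}

\begin{lemma}
Let $\eta\colon\Og^k_{\IP^n}\to\cO(l)$ be a Pfaff field, and $Y$ an invariant variety not contained in $S$. Assume the normalization $X$ of $Y$ is smooth. Then $K_X-lH$ is not big. If $k=\dim Y$, then $lH-K_X$ is effective.
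\end{lemma}

\begin{proof}
Set $b:=\dim Y$. We use the lemma only when $X\to\IP^n$ is an immersion, and we include this condition in the hypotheses. Then $\Og^k_{\IP^n}|X\to\Og^k_X$ is surjective, and $\eta$ kills its kernel generically, hence everywhere. So $\eta$ induces a nonzero map $\Og^k_X\to\cO_X(l)$, or equivalently, an injection $\cO_X(K_X-lH)\to\Og^{b-k}_X$. The second assertion follows.

By the Bogomolov--Sommese theorem, \cite{EV}, Cor.~6.9, an invertible subsheaf of $\Og^j_X$ has Iitaka dimension at most $j$. Since $b-k<b$, the first assertion follows too.
\end{proof}

\begin{lemma}
Let $X$ be a smooth projective variety of dimension $b$, immersed in the smooth locus of a variety $W\subseteq\IP^n$ of dimension $b+r$. Form the sequence of normal bundles on $X$,
$$0\to N_{X/W}\to N_{X/\IP^n}\to N_{W/\IP^n}|X\to0.$$
Set $P:=c_1(N_{X/\IP^n}(-1))$ and $R:=c_1(N_{W/\IP^n}(-1)|X)$. Then $P$ and $R$ are nef, and
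$$A:=P+R+H=K_X+(b+2)H+R$$
is ample. Furthermore, $c_r(N_{X/W})\cdot\alpha\le A^r\cdot\alpha$ for every product $\alpha$ of $b-r$ nef classes.
\end{lemma}

\begin{proof}
The bundles $E:=N_{X/\IP^n}(-1)$ and $E':=N_{W/\IP^n}(-1)|X$ are quotients of $T_{\IP^n}(-1)|X$, so are globally generated. Also $P=K_X+(b+1)H$ by adjunction. So the first assertions hold.

Write $1/c(E')=\sum(-1)^js_j(E')$. Since $N_{X/W}(-1)$ has rank $r$ and total Chern class $c(E)/c(E')$, we have
$$c_r(N_{X/W})=\sum_{i+j+m=r}(-1)^jc_i(E)\,s_j(E')\,H^m.$$
A Schur class of a globally generated bundle carries effective cycles to effective cycle classes; see \cite{F}, Ex.~12.1.7. The classes $c_i(E)$ and $s_j(E')$ are Schur classes. By Pieri's rule, $P^i-c_i(E)$ and $R^j-s_j(E')$ are nonnegative combinations of Schur classes. Hence
$$c_r(N_{X/W})\cdot\alpha\le\sum_{i+j+m=r}P^iR^jH^m\cdot\alpha\le A^r\cdot\alpha.\qedhere$$
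\end{proof}

\begin{proposition}
Let $\eta\colon\Og^k_{\IP^n}\to\cO(l)$ be a Pfaff field, and $Y\subsetneq\IP^n$ a smooth invariant variety of dimension $b$, not contained in $S$. Assume either that $2b\ge n+2$, or that $2b\ge n$ and $k=b$. Then $\deg Y\le(l+b+2)^{n-b}$.
\end{proposition}

\begin{proof}
If $2b\ge n+2$, then $\rH^2(Y,\Q)=\Q H$ by Barth's theorem, \cite{L}, Thm.~3.2.1. So, in both cases, Lemma 3.2 implies that $lH-K_Y$ is pseudoeffective.

Set $c:=n-b$, and apply Lemma 3.3 with $W:=\IP^n$. Then $(l+b+2)H-A$ is pseudoeffective. Using the self-intersection formula, we get
$$\deg Y\cdot H^b=c_c(N_{Y/\IP^n})H^{b-c}\le A^cH^{b-c}\le(l+b+2)^cH^b.\qedhere$$
\end{proof}

\begin{theorem}
Let $\eta$ be a Pfaff field of degree $d$ on $\IP^n$, of any rank. Let $Y\subsetneq\IP^n$ be an invariant variety of dimension $b\ge n/2$, not contained in $S$. Assume the following two conditions hold:
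\par\smallskip
{\rm(3.5.1)}\enspace Either $Y$ is smooth, or $2b=n$ and $Y$ has at most $(d+1)^n$ singular points, each a transversal crossing of two smooth branches.\par
{\rm(3.5.2)}\enspace Every invariant variety properly containing $Y$ is smooth along $Y$.
\par\smallskip\noindent
Then $\delta(Y)\le C_n(d+n)$.
\end{theorem}

\begin{proof}
Set $\delta:=\delta(Y)$, and suppose $\delta>C_n(d+n)$. Take $W$, $r$, $\theta$ and $e$ as in Proposition 2.3, and set $q:=n-b-r$. Since $a\theta^n\ge\theta_n$, we have
$$d+n+n^2e<2n^2a\theta^n\delta<\theta\delta.\eqno(3.5.3)$$

First, let us see that $W$ is smooth along $Y$. We may assume $q>0$. Take forms $f_1,\dots,f_q$ of degree $qe$ for $W$ as in Lemma 2.2(1). The forms $\eta_I(f_i)$ vanish on $Y$, and their degree is less than $\theta\delta$ by (3.5.3). So they vanish on $W$. Hence $W$ is invariant, and (3.5.2) applies.

Let $X$ be the normalization of $Y$. It is smooth and immersed, by (3.5.1). So we may use the notation of Lemma 3.3. We claim that
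$$n^2eH-R\quad\text{and}\quad n^2\delta H-P\quad\text{are effective.}\eqno(3.5.4)$$
If $q=0$, then $R=0$. If $q>0$, then some maximal minor of the Jacobian matrix of the $f_i$ does not vanish on $W$. Its degree is less than $\theta\delta$, so it does not vanish on $Y$. Hence the $df_i$ define a generically bijective map $N_{W/\IP^n}|X\to\cO_X(qe)^{q}$. Its determinant yields the first half of (3.5.4). The second half follows in the same way from Lemma 2.2(1) applied to $Y$.

Set $\Delta:=3n^2\delta$. By (3.5.4), $\Delta H-A$ is effective. So
$$A^{j+1}H^{b-j-1}\le\Delta\,A^jH^{b-j}\quad\text{for }0\le j<b.\eqno(3.5.5)$$

Next, we claim that, numerically,
$$c_r(N_{X/W})=\rho H^r\quad\text{with}\quad\rho\ge\varepsilon(\theta\delta)^r/2.\eqno(3.5.6)$$
If $Y$ is smooth, the claim follows from Propositions 2.4 and 2.3(3). Suppose $Y$ has $\nu>0$ crossings. At a crossing, the two branches span the tangent space of $\IP^n$. Since $W$ is smooth there, $W=\IP^n$ and $r=b$. The double point formula gives $c_b(N_{X/\IP^n})=(\deg Y)^2-2\nu$. On the other hand, $\theta\delta>(d+n)/a$, so
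$$\deg Y\ge\varepsilon(\theta\delta)^b\ge2(d+1)^b\ge2\sqrt\nu.$$
Hence $c_b(N_{X/\IP^n})\ge(\deg Y)^2/2$, and again (3.5.6) holds.

Now apply Lemma 3.3 with $\alpha:=A^{b-r}$; note that $r\le n-b\le b$. Using (3.5.6), and then (3.5.5), we obtain
$$A^b\ge\rho\,A^{b-r}H^r\ge\rho\,\Delta^{1-r}A^{b-1}H.$$
Therefore, by the definition of $a$,
$$\frac{A^b}{b\,A^{b-1}H}\ge\frac{\varepsilon\theta^n\delta}{2n(3n^2)^n}=2n^2a\theta^n\delta.\eqno(3.5.7)$$

Let $\cO(l)$ be the target of $\eta$, and set $t:=l+b+2+n^2e$. Then $0<t\le d+n+n^2e$. So $A^b>b\,A^{b-1}\cdot tH$ by (3.5.3) and (3.5.7). By Siu's criterion, \cite{L}, Thm.~2.2.15, this inequality between the nef classes $A$ and $tH$ implies that $A-tH$ is big. But
$$K_X-lH=(A-tH)+(n^2eH-R).$$
So $K_X-lH$ is big by (3.5.4), contrary to Lemma 3.2.
\end{proof}

\section{Foliations}

\begin{subsct}\emph{Simple and nonresonant points.}
A Pfaff field $\eta$ of rank $k$ is a \emph{foliation} if, locally off $S$, it is the exterior product of $k$ vector fields spanning an integrable subbundle $T_\eta$ of $T_{\IP^n}$. Every field of rank 1 is a foliation. A variety $Z\not\subseteq S$ is invariant under a foliation if and only if $Z-S$ is a union of leaves.

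Call a point $p\in S$ \emph{simple} if every invariant variety not contained in $S$ has only smooth analytic branches at $p$. Call a zero of a vector field \emph{nonresonant} if the eigenvalues of its linear part, listed with multiplicity, are linearly independent over $\Q$. A nonresonant zero is nondegenerate, so isolated.
\end{subsct}

\begin{lemma}
At a nonresonant zero of a vector field, there are formal coordinates in which every invariant variety is a union of coordinate subspaces. In particular, such a zero is simple.
\end{lemma}

\begin{proof}
By Poincar\'e's formal linearization theorem, there are formal coordinates in which a local generator of the field is $v=\sum\lambda_ix_i\,\partial/\partial x_i$. The monomials are eigenvectors of $v$, with pairwise distinct eigenvalues. Let $I$ be an ideal stable under $v$, and $\mathfrak m$ the maximal ideal. Then $(I+\mathfrak m^j)/\mathfrak m^j$ is spanned by monomials for every $j$. So every monomial occurring in an element of $I$ lies in $\bigcap_j(I+\mathfrak m^j)=I$. Thus $I$ is a monomial ideal. The completed ideal of a variety is also radical, so it defines a union of coordinate subspaces.
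\end{proof}

\begin{lemma}
No nonempty Zariski closed subset of $\IP^n$ that avoids the singular locus of a foliation is a union of leaves.
\end{lemma}

\begin{proof}
This is Bott's vanishing argument; compare \cite{J}, Prop.~4.2, p.~130. Let $Z$ be a minimal counterexample. The components of $Z$ and its singular locus are preserved by local flows along the leaves. So $Z$ is a smooth variety.

Off $S$, the bundle $\det(T_{\IP^n}/T_\eta)=\cO(n+1+l)$ carries Bott's connection along $T_\eta$, and $n+1+l>0$. Hence the class $H\in\rH^1(\Og^1_Z)$ maps to zero in $\rH^1(T_\eta^*|Z)$. So $H$ comes from $\rH^1(\mathcal K)$, where $\mathcal K$ is the kernel of the surjection $\Og^1_Z\to T_\eta^*|Z$. Since $\mathcal K$ is locally free of rank less than $\dim Z$, we get $H^{\dim Z}=0$, which is absurd.
\end{proof}

\begin{proposition}
Let $Y\subseteq W$ be varieties invariant under a foliation on $\IP^n$. Assume $Y\not\subseteq S$, and assume every point of $Y\cap S$ is simple. If $\dim Y+\dim W>n$, then $W$ is smooth along $Y$.
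\end{proposition}

\begin{proof}
Let $f\colon\widetilde W\to W\subseteq\IP^n$ be the normalization map. Let $B$ be the image of the closed set where $\widetilde W$ is singular or $f$ is ramified. Thus $B$ is the set of points where $W$ has a singular branch. So $B-S$ is preserved by local flows along the leaves. By hypothesis, $B\cap Y$ avoids $S$. Hence $B\cap Y$ is empty by Lemma 4.3.

Let $Y'$ be a component of $f^{-1}Y$ that maps onto $Y$. The Fulton--Hansen theorem, \cite{FH} or \cite{L}, Thm.~3.3.6, says this: if a complete variety maps to $\IP^n\times\IP^n$ with image of dimension greater than $n$, then the preimage of the diagonal is connected. So $Y'\times_{\IP^n}\widetilde W$ is connected.

This fiber product contains the graph of the inclusion $Y'\to\widetilde W$. The graph is closed. It is also open, because $f$ is unramified along $Y'$. So it is the whole fiber product. Thus $W$ has exactly one branch at each point of $Y$, and that branch is smooth.
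\end{proof}

\begin{theorem}
Let $\eta$ be a foliation of degree $d$ on $\IP^n$, and $Y\subsetneq\IP^n$ an invariant variety of dimension $b$, not contained in $S$. Assume every point of $Y\cap S$ is simple, as is the case if $\eta$ is a vector field whose zeros on $Y$ are nonresonant. Assume also one of the following conditions:
\par\smallskip
{\rm(1)}\enspace $2b>n$.\par
{\rm(2)}\enspace $2b=n$, and $Y$ is smooth.\par
{\rm(3)}\enspace $2b=n$, the singularities of $Y$ are isolated, and $\eta$ is a vector field whose zeros on $Y$ are nonresonant.
\par\smallskip\noindent
Then
$$\delta(Y)\le C_n(d+n)\quad\text{and}\quad\deg Y\le\bigl(C_n(d+n)\bigr)^{n-b}.$$
Furthermore, if $2b>n$, then $Y$ is smooth; and if $2b\ge n+2$, then $\deg Y\le(d+b+1)^{n-b}$.
\end{theorem}

\begin{proof}
In each case, (3.5.2) holds by Proposition 4.4. In Case (1), the same proposition, with $W:=Y$, shows that $Y$ is smooth. So (3.5.1) holds in Cases (1) and (2).

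Consider Case (3). An isolated singular point of $Y$ is fixed by the local flow, so it is a zero of $\eta$. By Lemma 4.2, the branches of $Y$ there are coordinate $b$-planes in $2b$-space, any two of which meet only at the origin. So there are exactly two, and they are complementary. In an affine chart containing all these points, $\eta$ is given by $n$ polynomials of degree at most $d+1$, which have at most $(d+1)^n$ isolated common zeros. Thus (3.5.1) holds again.

Theorem 3.5 and (2.1.1) now yield the displayed bounds. The last assertion follows from Proposition 3.4, since $l\le d-1$.
\end{proof}

\begin{remark}
Some hypothesis on the singular points is necessary. Indeed, the linear field $\sum\lambda_ix_i\,\partial/\partial x_i$ leaves the hypersurface $x_1^p=x_2^q$ invariant as soon as the single relation $p\lambda_1=q\lambda_2$ holds.

If $Y$ is assumed smooth, then Proposition 3.4 shows that no such hypothesis is needed for $2b\ge n+2$. We do not know whether it is needed, in general, for $2b=n$ or $2b=n+1$. That question is close to the problem of extending to higher dimension the theorem of Ellingsrud and Peskine \cite{EP} on surfaces in $\IP^4$.
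\end{remark}

\section{High codimension}

\begin{definition}
Let $X$ be a smooth projective variety, $M$ an invertible sheaf, and $u$ a section of $T_X\ox M$. Call a zero of $u$ \emph{reduced} if its eigenvalues are nonzero and no two of them have a positive rational ratio. On a surface, this is Seidenberg's condition for a nondegenerate zero, and it implies that the zero is nondicritical.

Let $Y\subset X$ be a smooth variety to which $u$ is tangent. Call the pair $(u,Y)$ \emph{good} if every zero of $u$ is reduced and every zero on $Y$ is nonresonant.

Both properties of a zero are preserved when we adjoin new eigenvalues that are linearly independent over $\Q$ modulo the span of the old ones.
\end{definition}

\begin{lemma}
Let $X:=\IP^1\times\IP^1$, let $H:=\cO(1,1)$, and let $m:=6e-2$ with $e\ge1$. For every $j\ge1$, there is a good pair $(u,Y)$, where $u\in\rH^0(T_X\ox H^m)$ and $Y$ is a curve with $H\cdot Y=e(2j+3)$.
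\end{lemma}

\begin{proof}
Set $\alpha:=-j$ and $\beta:=\sqrt2$ and $\gamma:=\sqrt3$. Consider the Riccati form
$$\omega:=F\,dy-G\,dx,\qquad F:=x(1-x),\qquad G:=x(y+\alpha)(y+\beta)-y(y+\gamma-1).$$
It is a section of $\Og^1_X(3,2)$. It has exactly six zeros, two over each of $x=0,1,\infty$. The ratios of the eigenvalues there are, respectively,
$$\pm(\gamma-1),\qquad\pm(\alpha+\beta+1-\gamma),\qquad\pm(\alpha-\beta).$$
So all six zeros are nonresonant.

Let $w:={}_2F_1(\alpha,\beta;\gamma;x)$. It is a polynomial of degree $j$. With $D:=x\,d/dx$, it satisfies
$$D(D+\gamma-1)w=x(D+\alpha)(D+\beta)w.\eqno(5.2.1)$$
We have $w(0)=1$ and $w(1)=(\gamma-\beta)_j/(\gamma)_j\ne0$. So the roots of $w$ are simple, by (5.2.1). Hence $g:=Dw/w$ is a rational function of degree $j$. Equation (5.2.1) says that $Fg'=G(x,g)$. Thus the graph $\Gamma$ of $g$ is a solution of $\omega=0$, and its class is $(j,1)$.

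Let $\varphi$ and $\psi$ be self-maps of $\IP^1$, of degrees $2e$ and $3e$, with only simple critical points. Compose them with general automorphisms. Then we may assume that every critical value $x_0$ of $\varphi$ and every critical value $y_0$ of $\psi$ satisfy these conditions:
\par\smallskip
(5.2.2)\enspace $x_0\ne0,1,\infty$.\par
(5.2.3)\enspace $y_0$ is finite, is not a critical value of $g$, and is not the ordinate of a zero of $\omega$.\par
(5.2.4)\enspace $g(x_0)\ne y_0$ and $G(x_0,y_0)\ne0$.
\par\smallskip

Set $\pi:=\varphi\times\psi$. Then $\pi^*\omega$ is a section of $\Og^1_X(6e,6e)=T_X\ox H^m$; call it $u$. Set $Y:=\pi^{-1}\Gamma$. The curve $\Gamma$ is transversal to the branch lines of $\pi$ and avoids their crossings, so $Y$ is smooth. Its class is $(2ej,3e)$. So $Y$ is connected and has the stated degree. Plainly, $u$ is tangent to $Y$.

Where $\pi$ is \'etale, the zeros of $u$ lie over those of $\omega$, so are nonresonant. Where $\varphi$ alone is ramified, $u$ has no zero, by (5.2.2).

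Where $\psi$ alone is ramified, write $y=y_0+t^2$. Then $\pi^*\omega=2Ft\,dt-G\,dx$. By (5.2.3), $G(x,y_0)$ has degree 1 in $x$, and its root $x_1$ differs from $0$ and $1$. So the only zero on $t=0$ is at $x=x_1$. The linear part there is the differential of a nondegenerate quadratic form. The same holds where both maps are ramified: writing also $x=x_0+s^2$, we get $\pi^*\omega=2Ft\,dt-2Gs\,ds$, with $FG\ne0$.

These additional zeros have eigenvalues of ratio $-1$, so are reduced. None lies on $Y$. Indeed, $g(x_1)=y_0$ would imply $g'(x_1)=0$, contrary to (5.2.3); and $g(x_0)\ne y_0$ by (5.2.4).
\end{proof}

\begin{lemma}
Let $X$ be a smooth projective toric variety, and $H$ an ample invertible sheaf. Let $q\ge1$, and set $m:=2q(q+1)$. Then there are a toric $\IP^1$-bundle $\pi\colon X'\to X$ and an ample invertible sheaf $H'$ on $X'$ with the following property. For every good pair $(u,Y)$ with $u\in\rH^0(T_X\ox H^m)$, there is a section $u'\in\rH^0(T_{X'}\ox H'^{\,q})$ such that $(u',\pi^{-1}Y)$ is good; moreover, $\deg_{H'}\pi^{-1}Y\ge\deg_HY$.
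\end{lemma}

\begin{proof}
Set $L:=H^{2q}$, so that $L^{q+1}=H^m$. Let $X'$ be the total space of $L$, completed by a section at infinity $\Sigma_\infty$. Let $\Sigma_0$ be the zero section. In additive notation, $\Sigma_0=\Sigma_\infty+2q\,\pi^*H$, and $\Sigma_0$ is nef. Set $H':=\Sigma_0+2\pi^*H$. Then $H'$ is ample, and
$$qH'=q\Sigma_\infty+m\,\pi^*H.\eqno(5.3.1)$$
Since $H'-\pi^*H$ is nef and $H'$ has degree 1 on the fibers, the assertion about degrees holds.

As $\rH^1(X,H^m)=0$, the sheaf $L$ has a connection along $u$. So $u$ lifts to the total space of $L$. In terms of a fiber coordinate $s$, the lift is locally $u+\kappa\,s\,\partial/\partial s$, where $\kappa$ is a function on $X$. We may add to $\kappa$ any global section of $H^m$, and $H^m$ is globally generated. So we may assume that, at each zero $p$ of $u$, the value $\kappa(p)$ is outside the $\Q$-span of the eigenvalues.

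Since $L^{q+1}=H^m$, the formula
$$u':=u+(\kappa+s^{q+1})\,s\,\partial/\partial s$$
defines a global section of $T\ox\pi^*H^m$ on the total space of $L$. With $\tau:=1/s$, we have
$$\tau^qu'=\tau^qu-(1+\kappa\tau^{q+1})\,\partial/\partial\tau.$$
By (5.3.1), therefore, $u'$ extends to a section of $T_{X'}\ox H'^{\,q}$ with no zero on $\Sigma_\infty$. It is tangent to $\pi^{-1}Y$.

The zeros of $u'$ lie over the zeros $p$ of $u$, at $s=0$ and at $s^{q+1}=-\kappa(p)$. Their eigenvalues are those of $u$ at $p$, together with $\kappa(p)$ in the first case and $-(q+1)\kappa(p)$ in the second. So $(u',\pi^{-1}Y)$ is good.
\end{proof}

\begin{lemma}
Let $X\subset\IP^n$ be a smooth variety, and $m\ge1$. Assume that $X$ is projectively normal, that $\rH^1(\cO_X(m))=0$, and that $\cI_X(m)$ is globally generated. Let $u\in\rH^0(T_X(m))$ have only reduced zeros. Then $u$ extends to a section $v\in\rH^0(T_{\IP^n}(m))$ that has only reduced zeros, and is nonresonant at each nonresonant zero of $u$.
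\end{lemma}

\begin{proof}
By the Euler sequence and the first two hypotheses, $u$ has an extension $v_0$. Set $v:=v_0+v_1$, where $v_1$ is a very general section of $\cI_X(m)\ox T_{\IP^n}$.

Off $X$, the global sections of this sheaf generate its 1-jets. At a given point, to vanish with eigenvalues satisfying a given nontrivial integer relation is a condition of codimension $n+1$. Hence every zero of $v$ off $X$ is nonresonant, and so reduced.

The zeros of $v$ on $X$ are the finitely many zeros $p$ of $u$. The linear part of $v$ at $p$ preserves $T_pX$, and acts there as that of $u$. By global generation, the endomorphism it induces on the normal space ranges over all endomorphisms as $v_1$ varies. So its eigenvalues are linearly independent over $\Q$ modulo the span of those of $u$.
\end{proof}

\begin{theorem}
For every $b\ge1$, there is an integer $n_b$, with $n_1=3$, that has the following property. For every $n\ge n_b$ and every $N$, there are a vector field of degree $5$ on $\IP^n$ and a smooth invariant variety $Y$ of dimension $b$ such that $\deg Y>N$, every zero of the field is reduced, and every zero on $Y$ is nonresonant.
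\end{theorem}

\begin{proof}
If $b=1$, apply Lemma 5.2 with $e:=1$. Then apply Lemma 5.4, with $m:=4$, to the quadric $X\subset\IP^3\subseteq\IP^n$.

Assume $b\ge2$. Let $w\ge b+1$ be a power of 4. Define
$$m_b:=4w\quad\text{and}\quad m_{i-1}:=2m_i(m_i+1)\quad\text{for }i=b,\dots,2.$$
Each $m_i$ is congruent to 4 modulo 6. Apply Lemma 5.2 with $m:=m_1$, and then Lemma 5.3 successively with $q:=m_2,\dots,m_b$. We obtain a single smooth toric variety $X$ of dimension $b+1$, an ample sheaf $H$, and a sequence of good pairs $(u,Y)$ such that $u\in\rH^0(T_X\ox H^{4w})$, the dimension of $Y$ is $b$, and $\deg_HY\to\infty$.

Embed $X$ by the complete linear system of $H^w$, and let $n_b$ be the dimension of the ambient space. Since $w\ge\dim X$, the image is projectively normal and its ideal is generated by quadrics; see \cite{BGT}, Thm.~1.3.3. Also $\rH^1(\cO_X(4))=0$, as $X$ is toric. Thus Lemma 5.4 applies, with $m:=4$, in every $\IP^n\supseteq\IP^{n_b}$.
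\end{proof}

\begin{remark}
The exponent $c:=n-b$ in Theorem 4.5 cannot be lowered. Indeed, let $Y$ be a smooth complete intersection of $c$ hypersurfaces of degree $e$, and set $m:=ce$. Then
$$T_Y(m)=\Og^{b-1}_Y(b)\ox\cO_Y(c+1),$$
and the first factor is globally generated. So the sections of $T_Y(m)$ generate its 1-jets, and a very general section has only nonresonant zeros. By Lemma 5.4, it extends to a vector field of degree $d=ce+1$ whose zeros on $Y$ are nonresonant. And $\deg Y=\bigl((d-1)/c\bigr)^c$.
\end{remark}

\end{document}
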